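\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Four body coupling and higher logarithms in a dilute Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
We determine the leading density dependence of the four and five body coupling
constants of a dilute Bose condensate with density $n$ and scattering length
$a$. Relative to its mean field value, the energy contains the universal term
$\frac{32}{3}(4\pi-3\sqrt3)(22\pi-15\sqrt3)(na^3)^2\ln^2(na^3)$. Braaten and
Nieto [Phys.~Rev.~B {\bf 55}, 8090 (1997)] predicted a term of this form but did
not calculate it. We also obtain, in closed form, the leading logarithms of the
next two orders and the potential dependence of all logarithms through order
$(na^3)^{5/2}$. As a consequence, the known correction $64\sqrt{na^3/\pi}$ to the
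recombination rate of a condensate is followed by the universal term
$8(22\pi-15\sqrt3)\,na^3\ln(na^3)$.
\end{abstract}
\maketitle

\noindent
Collisions among more than two atoms are rare in a dilute Bose-Einstein
condensate (BEC), but they limit its lifetime and shift its energy. Both effects
grow rapidly when the $s$ wave scattering length $a$ is increased near a Feshbach
resonance. Neither is described by density independent coupling constants. A
collision of three or more atoms includes sequences of binary collisions spread
over all distances up to the healing length, and these produce logarithms of the
density $n$.

At zero temperature a slowly varying condensate with $n=|\Psi|^2$ obeys
\cite{Dalfovo}
\begin{align}
i\hbar\frac{\partial}{\partial t}\Psi=H_{\rm 1B}\Psi+\mu(|\Psi|^2)\Psi,
\qquad \mu(n)=\frac{d{\cal E}}{dn},
\label{NLSE}
\end{align}
where $H_{\rm 1B}$ is the one body Hamiltonian and ${\cal E}$ is the energy
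density of the uniform gas. We call the coefficient of $n^{N-1}$ in $\mu$,
including its logarithms, the $N$ body coupling constant $g_N$. For $a>0$, with
$\eta=\sqrt{na^3}$ and $L=\ln(na^3)$, the low density expansion has the form
\begin{align}
\nonumber
\frac{m{\cal E}}{2\pi\hbar^2an^2}={}&1+c_1\eta+(c_2L+C)\eta^2
+[c_3L+{\cal O}(1)]\eta^3+[c_4L^2+c_4'L+{\cal O}(1)]\eta^4\\
&+[c_5L^2+c_5'L+{\cal O}(1)]\eta^5+[c_6L^3+{\cal O}(L^2)]\eta^6+\ldots
\label{expansion}
\end{align}

The coefficient $c_1=128/(15\sqrt\pi)$ is due to Lee, Huang and Yang \cite{LHY}.
Wu, Hugenholtz and Pines, and Sawada \cite{Wu} found
$c_2=\frac83(4\pi-3\sqrt3)$ in 1959. The constant $C$ completes $g_3$. Braaten
and Nieto \cite{BN99} related it to a three body coupling of effective field
theory, and K\"ohler \cite{Koehler} expressed $g_3$ through the vacuum transition
matrices of the binary potential. Tan \cite{Tan} then obtained
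\begin{align}
C=\frac{D}{12\pi a^4}+\frac{\pi r_s}{a}+C_0,
\label{Tan}
\end{align}
where $D$ is the three body scattering hypervolume, $r_s$ is the effective range
and $C_0\approx118.5$ is universal. Methods to compute $D$ are now available
\cite{Hypervolume}, and the first terms of Eq.~(\ref{expansion}) are the subject
of rigorous work \cite{Rigorous}. Braaten and Nieto \cite{BN97} also showed that
the logarithms follow from the renormalization group. This gave
$c_3=\frac{15}{2}c_1c_2$ and the potential dependence of the order $\eta^3$
\cite{BHH}. Reference~\cite{BN97} further predicted that four body scattering
produces a term $\eta^4L^2$, but left its coefficient open.

We know of no calculation of a logarithm beyond $c_3$. In this letter we
determine $c_4$, $c_5$ and $c_6$, which fix the leading behavior of $g_4$ and
$g_5$, together with the full potential dependence of $c_4'$ and $c_5'$. We use
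the renormalization group argument of Ref.~\cite{BN97}, which parallels the
theory of leading chiral logarithms \cite{Weinberg}. The new ingredient is a
closed formula for the two loop logarithm of a condensate with an arbitrary
local equation of state. It replaces the enumeration of four and five body
diagrams. We assume interactions of finite range and no few body state at
threshold. As in Refs.~\cite{BN97,BN99,BHH}, we take the asymptotic expansion of
${\cal E}$ to be given by renormalized perturbation theory; we do not prove
bounds on the remainder.

We set $\hbar=m=1$ and use dimensional regularization with minimal subtraction at
the momentum scale $\kappa$. With $\rho=\psi^\dagger\psi$ the effective
Hamiltonian density is
\begin{align}
{\cal H}=\tfrac12|\nabla\psi|^2+U(\rho)+\tfrac12M(\rho)(\nabla\rho)^2+\ldots,
\label{H}
\end{align}
where $U=g\rho^2/2+h\rho^3/6+\ldots$ and $M=M_0+M_1\rho+\ldots$. Two body
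scattering fixes $g=4\pi a$ and $M_0=\pi a^2r_s$ \cite{BHH}. Vertices that vanish
on the energy shell have been removed by field redefinitions \cite{Georgi}. One
vertex with two gradients then remains for each number of atoms, because the
center of mass energy is the only symmetric Galilean invariant of second order in
the momenta. The terms omitted in Eq.~(\ref{H}) thus have at least four
gradients. We define dimensionless couplings by
\begin{align}
U(n)=2\pi an^2(1+u_2\eta^2+u_4\eta^4+u_6\eta^6+\ldots),\qquad
Z(n)\equiv1+4nM(n)=1+z_2\eta^2+z_4\eta^4+\ldots,
\label{couplings}
\end{align}
so that $u_2=h/(12\pi a^4)$, $z_2=4\pi r_s/a$ and $z_4=4M_1/a^6$.

To see which diagrams are needed, we give an $N$ body vertex with $2j$ gradients
the weight $w=2(N-2+j)$. Its coefficient has the dimension of $a^{w+N-1}$. The
couplings of weight two are $u_2$ and $z_2$. Those of weight four are $u_4$,
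$z_4$ and the two body couplings with four gradients. A connected $N$ body
diagram with $l$ loops and vertices $i$ satisfies $\sum_i(N_i-1)=N-1+l$. By
dimensional analysis it can only renormalize a coupling of weight
\begin{align}
w=l+\sum_iw_i.
\label{weight}
\end{align}
All weights are even, so $l$ is even and at least two. By induction a coupling of
weight $w$ is a polynomial in $\ell=\ln(\kappa^2a^2)$ of degree at most $w/2$,
and the coefficient of $\ell^{w/2}$ is fixed by two loop diagrams. Two body
couplings do not depend on $\ell$, since two body diagrams factorize into one
loop integrals.

In the gas we measure $\psi$ in units of $\sqrt n$ and lengths in units of
$(na)^{-1/2}$. The action then has the prefactor $1/\eta$, and each vertex has
the factor $\eta^w$. An $l$ loop contribution to Eq.~(\ref{expansion}) is
therefore $\eta^{l+\sum_iw_i}$, times its dimensionless couplings, times a
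polynomial in $\ln(na/\kappa^2)$ with numerical coefficients. Since ${\cal E}$ is
independent of $\kappa$, we may choose $\kappa^2=na$ at the end. All logarithms
then reside in the couplings, evaluated at $\ell=L$.

We first calculate the two loop logarithm for arbitrary functions $U$ and $M$
with $U''>0$ and $Z>0$. Primes denote derivatives at the density $n$. Let
\begin{align}
\delta=\frac{4nU''}{Z},\qquad \nu=\frac{nU'''}{U''},\qquad
\zeta=\frac{nZ'}{Z},\qquad v_k=\sqrt{1+\delta/k^2}.
\end{align}
We insert $\psi=\sqrt n+(\xi+i\chi)/\sqrt2$ into ${\cal H}-U'(n)\rho$. The
quadratic part is $\frac14k^2(Zv_k^2|\xi_{\bf k}|^2+|\chi_{\bf k}|^2)$ for each
mode. It is diagonalized by
\begin{align}
\xi_{\bf k}=\frac{b_{\bf k}+b^\dagger_{-\bf k}}{(2\sqrt Zv_k)^{1/2}},\qquad
\chi_{\bf k}=i\sqrt Zv_k\,\frac{b^\dagger_{-\bf k}-b_{\bf k}}{(2\sqrt Zv_k)^{1/2}},
\end{align}
with quasiparticle energies $\epsilon_k=\sqrt Zk^2v_k/2$. Their zero point energy
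is \cite{BHH}
\begin{align}
{\cal E}_1=\frac{(4nU'')^{5/2}}{60\pi^2Z^2}.
\label{oneloop}
\end{align}
One loop integrals of $k^{2p}v_k^{\pm1}$ with integer $p\ge0$ have no pole at
$d=3$, because only even powers of $k$ occur at large $k$. At two loops, the
quartic vertices, the shift of the condensate amplitude and the Legendre
transformation from $\mu$ to $n$ give only products of such integrals
(cf.~Ref.~\cite{BN99}). The logarithm therefore comes from the second order in
the cubic part,
\begin{align}
{\cal H}_3=\sqrt{n/2}\,(\xi^2+\chi^2)(U''-M\nabla^2)\xi
+(2n)^{3/2}\left[\tfrac16U'''\xi^3+\tfrac12M'\xi(\nabla\xi)^2\right].
\end{align}

For three momenta with ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$ we write $v_i=v_{k_i}$
and
\begin{align}
s=\sum_ik_i^2,\qquad B=v_1v_2+v_2v_3+v_3v_1-3,\qquad
G=\Big(v_1v_2v_3\sum_ik_i^2v_i\Big)^{-1}.
\end{align}
The amplitude with which ${\cal H}_3$ creates these three quasiparticles is
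$\frac12\sqrt n\,W(Z^{3/2}v_1v_2v_3)^{-1/2}$, where
\begin{align}
W=\sum_{\rm cyclic}(U''+Mk_3^2)(1-Zv_1v_2)+2nU'''+nM's.
\end{align}
Using $k_3^2=k_3^2v_3^2-\delta$ in the terms that contain $v_1v_2$, we find
\begin{align}
4nW/Z=X-(Z-1)/G,\qquad X=\delta(2\nu-B)+\zeta s.
\end{align}
Second order perturbation theory, with the symmetry factor $1/3!$, now gives
\begin{align}
{\cal E}_2=-\frac{1}{192n}\int\frac{d{\bf k}_1d{\bf k}_2}{(2\pi)^6}
\left[X^2G-2(Z-1)X+\frac{(Z-1)^2}{G}\right].
\label{twoloop}
\end{align}
Every term of $X$ and of $1/G=\sum_{\rm cyclic}(k_3^2+\delta)v_1v_2$ is a
polynomial times at most two of the $v_i$. The last two terms of
Eq.~(\ref{twoloop}) thus factorize, and only $X^2G$ can give a pole.

The one loop subintegrals of $X^2G$ have no poles, again because only even powers
of the large momentum survive the angular integration. The pole comes from the
part $F$ of the integrand that is homogeneous of degree $-6$ when all momenta are
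large. This is the term proportional to $\delta^4$. In Jacobi momenta $\sqrt s$
is the radius of a six dimensional space, the Jacobian is $3^{-3/2}$, and the
unit sphere has the area $\pi^3$. The $\kappa$ dependent part of the subtracted
integral is therefore
\begin{align}
\int\frac{d{\bf k}_1d{\bf k}_2}{(2\pi)^6}F\ \longrightarrow\
\frac{\langle F\rangle}{192\sqrt3\,\pi^3}\ln\kappa,
\label{rule}
\end{align}
where $\langle\cdot\rangle$ is the average over the sphere $s=1$, continued
analytically in $d$.

All averages that we need involve powers of $y_i=1/k_i^2$ and follow from
\begin{align}
\langle y_1^py_2^q\rangle=\Big(\frac32\Big)^{p+q}
\frac{\Gamma(d)}{\Gamma(d-p-q)}\,
\frac{\Gamma(\frac d2-p)\Gamma(\frac d2-q)}{\Gamma(\frac d2)^2}\,
{}_2F_1\Big(p,q;\frac d2;\frac14\Big).
\label{master}
\end{align}
To derive this, average $y_1^py_2^q$ over all momenta with the normalized weight
$e^{-s}$. The radial integration gives
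$\langle y_1^py_2^q\rangle\Gamma(d-p-q)/\Gamma(d)$. With Schwinger parameters the
same average is
\begin{align}
\frac{3^{d/2}}{\Gamma(p)\Gamma(q)}\int_0^\infty d\alpha\,d\beta\,
\frac{\alpha^{p-1}\beta^{q-1}}{[(2+\alpha)(2+\beta)-1]^{d/2}}.
\end{align}
Expanding in $1/[(2+\alpha)(2+\beta)]$ yields the series of
${}_2F_1(\frac d2-p,\frac d2-q;\frac d2;\frac14)$, and Euler's transformation
gives Eq.~(\ref{master}). At $d=3$,
\begin{align}
\langle y_1\rangle=6,\qquad\langle y_1^2\rangle=-18,\qquad
\langle y_1y_2\rangle=P\equiv4\sqrt3\,\pi,\qquad
\langle y_1^py_2^q\rangle=0\quad(p+q\ge3).
\label{averages}
\end{align}
Multiplying by $1=\sum_i1/y_i$ then gives
$\langle y_1y_2y_3\rangle=\langle y_1^2y_2y_3\rangle=3P$.

Let $Y_1=\sum y_i$, $Y_2=\sum y_i^2$, $Y_{11}=\sum_{i<j}y_iy_j$,
$Y_{111}=y_1y_2y_3$ and $Y_{211}=Y_1Y_{111}$. Their averages are $18$, $-54$,
$3P$, $3P$ and $9P$. We denote the coefficient of $\delta^j$ by $[\,\cdot\,]_j$.
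On the sphere,
\begin{align}
[X^2G]_4=[B^2G]_2-4\nu[BG]_2+4\nu^2[G]_2-2\zeta[BG]_3+4\nu\zeta[G]_3+\zeta^2[G]_4.
\label{X2G}
\end{align}
We expand $v_i=(1+\delta y_i)^{1/2}$ and multiply out. Omitting the monomials
whose average vanishes by Eq.~(\ref{averages}), and indicating averages by
arrows, we obtain
\begin{align}
\nonumber
[B^2G]_2&=Y_2+2Y_{11}&&\to\ 6P-54,\\
\nonumber
[BG]_2&=-\tfrac32Y_1-\tfrac34Y_2-\tfrac34Y_{11}&&\to\ (54-9P)/4,\\
\nonumber
[G]_2&=\tfrac94+\tfrac78Y_1+\tfrac38Y_2+\tfrac14Y_{11}&&\to\ (3P-9)/4,\\
\nonumber
[BG]_3&=\tfrac94Y_1+\tfrac54Y_2+\tfrac{11}8Y_{11}+\tfrac38Y_{111}&&\to\ (21P-108)/4,\\
\nonumber
[G]_3&=-\tfrac{27}8-\tfrac32Y_1-\tfrac{11}{16}Y_2-\tfrac12Y_{11}-\tfrac18Y_{111}
&&\to\ (54-15P)/8,\\
[G]_4&=\tfrac{81}{16}+\tfrac{81}{32}Y_1+\tfrac{79}{64}Y_2+\tfrac{31}{32}Y_{11}
+\tfrac9{32}Y_{111}+\tfrac3{32}Y_{211}&&\to\ (147P-513)/32.
\label{table}
\end{align}
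The only scale in the integral is $\delta$. Equations (\ref{twoloop}),
(\ref{rule}), (\ref{X2G}) and (\ref{table}) thus extend Wu's logarithm to any
local equation of state:
\begin{align}
{\cal E}_2^{\rm log}={}&\frac{n^3}{96\pi^3}\Big(\frac{U''}{Z}\Big)^4Q(\nu,\zeta)
\ln\frac{\delta}{\kappa^2},
\label{general}\\
\nonumber
Q(\nu,\zeta)={}&(8\pi-6\sqrt3)+(12\pi-6\sqrt3)\nu+(4\pi-\sqrt3)\nu^2\\
&-(14\pi-6\sqrt3)\zeta-(10\pi-3\sqrt3)\nu\zeta
+\tfrac1{32}(196\pi-57\sqrt3)\zeta^2.
\label{Q}
\end{align}

Gradient vertices do not contribute to the mean field energy of a uniform gas.
The $\kappa$ dependence of Eq.~(\ref{general}) must therefore be canceled by that
of $U(n)$. We put $A=U''/g=1+3u_2\eta^2+6u_4\eta^4+\ldots$, so that $\nu=nA'/A$,
and denote $d/d\ell$ by a dot. At two loops,
\begin{align}
\dot u_2+\dot u_4\eta^2+\dot u_6\eta^4+\ldots=\tfrac43(A/Z)^4Q(\nu,\zeta).
\end{align}
Comparing powers of $\eta^2$ gives
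\begin{align}
\dot u_2&=\tfrac83(4\pi-3\sqrt3),
\label{RG2}\\
\dot u_4&=8(22\pi-15\sqrt3)u_2-\tfrac83(23\pi-15\sqrt3)z_2+{\rm const},
\label{RG4}\\
\dot u_6&=32(14\pi-9\sqrt3)u_4+132(8\pi-5\sqrt3)u_2^2-16(5\pi-3\sqrt3)z_4
+{\cal O}(\ell).
\label{RG6}
\end{align}
Equation (\ref{RG2}) reproduces $c_2$. The last terms of Eqs.~(\ref{RG4}) and
(\ref{RG6}) collect everything else that Eq.~(\ref{weight}) allows. The constant
is a pure number from four loop diagrams. The ${\cal O}(\ell)$ term contains
$u_2z_2$, $z_2^2$ and the two body couplings of weight four at two loops, $u_2$
and $z_2$ at four loops, and a number at six loops.

To close the system we need the running of $z_4$, which governs the energy
dependence of three body scattering in vacuum. Let the atoms have incoming and
outgoing momenta ${\bf k}_j$ and ${\bf k}_i'$, and energy $E$, in their center of
mass frame. We normalize the symmetrized amplitude $T$ so that the contact vertex
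contributes $h$. The $M_1$ vertex contributes
$\frac12M_1\sum_i({\bf k}_i'-{\bf k}_i)^2$, which becomes $2M_1E$ after
symmetrization.

The $M_0$ vertex is $M_0(p^2+p'^2)$ for relative momenta ${\bf p}$ and
${\bf p}'$. A field redefinition replaces it by $2M_0$ times the relative energy
of the pair. This changes $h$ to a value $\tilde h$ found below, and shifts $M_1$
at most by a multiple of $M_0^2$, which does not run. A pair accompanied by a
third atom of momentum ${\bf p}$ then has the amplitude
\begin{align}
t(p)=g\left[1+a\lambda-\tfrac12ar_s\lambda^2-a^2r_s\lambda^3+\ldots\right],
\qquad\lambda(p)=\sqrt{3p^2/4-E}.
\end{align}
The omitted terms $a^2\lambda^2$ and $a^3\lambda^3$ add only a pure number to
$\dot z_4$, and higher powers of $\lambda$ do not contribute to it. With
$R({\bf p},{\bf q})=(p^2+q^2+{\bf p}\cdot{\bf q}-E)^{-1}$, the multiple
scattering series \cite{STM} reads
\begin{align}
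\nonumber
T={}&\frac13\sum_{i,j}t(k_i')\,[-2R+4RtR-8RtRtR+\ldots]({\bf k}_i',{\bf k}_j)\,t(k_j)
+\tilde h\,\varphi'\varphi+2M_1E+\ldots,\\
\varphi={}&1+\frac1{4\pi}\sum_jt(k_j)\,[\lambda-2Rt\lambda+\ldots]({\bf k}_j).
\label{series}
\end{align}
Products in brackets include $\int d{\bf p}/(2\pi)^3$ over each intermediate
momentum, and $\varphi'$ is $\varphi$ at the outgoing momenta. Before the
redefinition, each $t$ in the tree term $-2tRt$ had the additional part $M_0/R$.
Equality of the tree amplitudes therefore requires
\begin{align}
\tilde h=h-12gM_0=h-48\pi^2a^3r_s.
\label{htilde}
\end{align}

We only need the coefficient of $\ln\kappa$ in Eq.~(\ref{series}). Terms
proportional to ${\bf k}_i'\cdot{\bf k}_j$ vanish in the sum over $i$ and $j$, so
we may average over the external directions. For large $p$,
\begin{align}
R({\bf k},{\bf p})\to\frac1{p^2}+\frac{E-2k^2/3}{p^4}+\ldots
\end{align}
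In a single integral a term $p^{-3}$ gives $\ln\kappa/(2\pi^2)$, and for double
integrals we use Eq.~(\ref{rule}). At lowest order, $4RtR$ and $-8RtRtR$ give
$(4\sqrt3/\pi)a^2\ln\kappa$ and $-\frac{16}3a^2\ln\kappa$. This confirms
Eq.~(\ref{RG2}) in vacuum. The expansion
$\lambda=\frac{\sqrt3}{2}(p-\frac{2E}{3p}+\ldots)$ gives
\begin{align}
\varphi^{\rm log}=\frac{2a^2}{\sqrt3\,\pi}\sum_j(2k_j^2-E)\ln\kappa.
\label{philog}
\end{align}

Three logarithmic terms of $t[\ldots]t$ are linear in $r_s$. With
$\sigma=k_j^2+k_i'^2$, and in units of $g^2a^3r_s\ln\kappa$, they are
\begin{align}
\nonumber
&\frac{2\sqrt3}{\pi}\sigma-\frac{(P+18)E+(P-18)\sigma}{3\sqrt3\,\pi}
+\frac{2(4\pi-3\sqrt3)}{3\pi}\Big(\frac34\sigma-2E\Big)\\
&\qquad=\Big(\frac23+\frac{5\sqrt3}{2\pi}\Big)\sigma
-\Big(\frac{20}3-\frac{2\sqrt3}{\pi}\Big)E.
\label{rangelog}
\end{align}
The first comes from $\lambda^3$ in the inner $t$ of $4RtR$. The second comes
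from $\lambda^2$ in one inner $t$ of $-8RtRtR$, for which
\begin{align}
F=6g^2ar_s\left[-\tfrac13(E+2k_i'^2)y_1y_2+(E-\tfrac23k_j^2)y_2^2+2Ey_2\right]
+(k_i'\leftrightarrow k_j)
\end{align}
on the sphere. The third is the lowest order logarithm multiplied by the
$\lambda^2$ term of an outer $t$.

These expressions can be tested against an independent calculation. Equations
(\ref{Tan}) and (\ref{htilde}) give $\tilde h=D-36\pi^2a^3r_s$, up to a universal
term proportional to $a^4$. At $E=0$ and $k_j=0$, Eqs.~(\ref{philog}) and
(\ref{rangelog}) then give $k_i'^2\ln(\kappa/k_i')$ the nonuniversal coefficient
\begin{align}
\frac{4a^2D}{\sqrt3\,\pi}+\frac{8\pi}3(4\pi-3\sqrt3)a^5r_s.
\end{align}
Both terms agree with the coefficient $4\pi a\xi_2$ in Tan's expansion of the
zero energy three body wave function, Eqs.~(40b) and (41b) of Ref.~\cite{Tan}.

On the energy shell $\sum_jk_j^2=2E$, and $\sigma$ averages to $4E/3$. The part
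of $T$ that is linear in $E$ and depends on $\kappa$ is thus
\begin{align}
E\left\{2M_1+\left[\frac{4a^2\tilde h}{\sqrt3\,\pi}
-\frac{64\pi}3(13\pi-12\sqrt3)a^5r_s\right]\ln\kappa\right\}
\end{align}
at two loops. Requiring that this be independent of $\kappa$, and using
Eq.~(\ref{htilde}), we find
\begin{align}
\dot z_4=-16\sqrt3\,u_2+\tfrac{16}3(13\pi-9\sqrt3)z_2+{\rm const},
\label{RGz}
\end{align}
where the constant is again a pure number from four loops.

We can now set $\kappa^2=na$. The mean field energy and Eq.~(\ref{oneloop}) give
\begin{align}
\nonumber
\frac{\cal E}{2\pi an^2}={}&1+u_2\eta^2+u_4\eta^4+u_6\eta^6
+c_1\eta+c_1\left(\tfrac{15}2u_2-2z_2\right)\eta^3\\
&+c_1\left[15u_4+\tfrac{135}8u_2^2-15u_2z_2-2z_4+{\cal O}(1)\right]\eta^5+\ldots,
\label{assembled}
\end{align}
with all couplings taken at $\ell=L$. A contribution with $l\ge2$ loops at order
$\eta^k$ has degree at most $(k-l)/2$ in $L$. At order $\eta^2$ it is a pure
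number, so that $u_2=c_2L+C$ up to a universal constant. At orders $\eta^4$ and
$\eta^5$ it contains $L$ only through a single factor $u_2$, and so adds
universal numbers to $c_4'$ and $c_5'$. At order $\eta^6$ it is ${\cal O}(L^2)$.

Integrating Eqs.~(\ref{RG4}) and (\ref{RGz}) gives, up to constants and universal
multiples of $L$,
\begin{align}
\nonumber
u_4&=4(22\pi-15\sqrt3)(c_2L^2+2CL)-\tfrac83(23\pi-15\sqrt3)z_2L,\\
z_4&=-8\sqrt3\,(c_2L^2+2CL)+\tfrac{16}3(13\pi-9\sqrt3)z_2L.
\label{solution}
\end{align}
Equation (\ref{RG6}) then yields
\begin{align}
\nonumber
u_6=\tfrac{32}3c_2L^3\big[&4(14\pi-9\sqrt3)(22\pi-15\sqrt3)
+11(8\pi-5\sqrt3)(4\pi-3\sqrt3)\\
&+4\sqrt3(5\pi-3\sqrt3)\big]+{\cal O}(L^2).
\end{align}
Inserting these into Eq.~(\ref{assembled}) recovers the known $c_3$ and gives our
main result:
\begin{align}
\nonumber
c_4&=\frac{32}3(4\pi-3\sqrt3)(22\pi-15\sqrt3)\approx3391,\\
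\nonumber
c_5&=\frac{1024}{45\sqrt\pi}(4\pi-3\sqrt3)(1500\pi-1019\sqrt3)\approx2.789\times10^5,\\
c_6&=\frac{256}9(4\pi-3\sqrt3)(1584\pi^2-2096\sqrt3\,\pi+2079)\approx1.322\times10^6.
\label{result}
\end{align}
These coefficients are the same for all potentials. The subleading logarithms
depend on the potential only through $a$, $r_s$ and $D$:
\begin{align}
\nonumber
c_4'&=8(22\pi-15\sqrt3)\,C-\frac{32\pi}3(23\pi-15\sqrt3)\frac{r_s}a+b_4,\\
c_5'&=c_1\left[2(1500\pi-1019\sqrt3)\,C-\frac{32\pi}3(457\pi-306\sqrt3)\frac{r_s}a\right]+b_5.
\label{subleading}
\end{align}
Here $C$ is given by Eq.~(\ref{Tan}), and $b_4$ and $b_5$ are universal numbers
that we have not calculated. With units restored, the four and five body coupling
constants in Eq.~(\ref{NLSE}) are
\begin{align}
g_4=\frac{8\pi\hbar^2a^7}{m}\left[c_4L^2+\left(c_4'+\tfrac12c_4\right)L+{\cal O}(1)\right],
\qquad
g_5=\frac{10\pi\hbar^2a^{10}}{m}\left[c_6L^3+{\cal O}(L^2)\right].
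\label{g4g5}
\end{align}

When the potential has deeply bound states, the couplings of three or more atoms
acquire imaginary parts \cite{BHL}. To first order in these, the number of
recombination events per unit time and volume is
$\Gamma=-2\,{\rm Im}\,{\cal E}/\hbar$. At low density $\Gamma$ tends to
$\Gamma_0=K_3n^3/18$, where $K_3$ is the atom loss rate constant of a non
condensed gas \cite{Kagan,Koehler}. At each order, the highest logarithm in
${\rm Im}\,{\cal E}$ comes from ${\rm Im}\,u_2$, because the initial values of
couplings with larger weight are accompanied by fewer logarithms. The
renormalization group equations do not contain $\ell$ explicitly. A change
$\Delta$ of the initial value of $u_2$ therefore acts on the leading logarithms
as the shift $L\to L+\Delta/c_2$. Differentiating Eq.~(\ref{expansion}) with
respect to $L$, we obtain
\begin{align}
\nonumber
\frac{\Gamma}{\Gamma_0}={}&1+\frac{64}{\sqrt\pi}\eta
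+\left[8(22\pi-15\sqrt3)L+{\cal O}(1)\right]\eta^2
+\left[\frac{256}{15\sqrt\pi}(1500\pi-1019\sqrt3)L+{\cal O}(1)\right]\eta^3\\
&+\left[32(1584\pi^2-2096\sqrt3\,\pi+2079)L^2+{\cal O}(L)\right]\eta^4+\ldots
\label{loss}
\end{align}
The term linear in $\eta$ is known \cite{Kagan,Kim}. The term $\eta^2L$ is the
next one in the expansion. At $na^3=10^{-5}$ the two amount to $+11\%$ and
$-4\%$. The constant beside this logarithm involves four body recombination and
need not be small.

Equation (\ref{general}) also covers the case in which $a$ is tuned to zero and
$D>0$ stabilizes the gas \cite{Tan,Zwerger}. Then $U=Dn^3/6+{\cal O}(n^4)$ and
$\delta\simeq4Dn^2$, and each loop brings a factor $\delta^{3/2}/n\propto n^2$.
The mean field and one loop energies are power series in $n$. The first logarithm
appears at two loops, where $\nu=1+{\cal O}(n)$ and $\zeta={\cal O}(n)$. Since
$Q(1,0)=24\pi-13\sqrt3$, the counterpart of Wu's term at $a=0$ is
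\begin{align}
{\cal E}^{\rm log}=\frac{\hbar^2}{m}\,\frac{24\pi-13\sqrt3}{48\pi^3}\,
D^4n^7\ln(nD^{3/4}).
\end{align}

The universal three loop constant at order $\eta^3$ in Eq.~(\ref{expansion})
remains unknown, as it was in Ref.~\cite{BHH}. Our coefficients therefore do not
yet reduce the error of the total energy. That constant does not enter
Eq.~(\ref{loss}), which is complete through $\eta^2L$. It also cancels, along
with $b_4$, from the energy difference of two gases with equal $a$ and $n$.
Equation (\ref{subleading}) extends this difference from order $\eta^3$ to order
$\eta^4L$ without introducing a new parameter. Long range tails of the potential
have not been included.

In conclusion, we have calculated the two loop logarithm of a condensate with an
arbitrary local equation of state and combined it with the energy dependence of
three body scattering. This determines the double logarithm of the four body
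coupling constant and the leading logarithms of the next two orders. It also
gives the first logarithmic corrections to the recombination rate of a BEC.

\end{document}
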